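# Sharp Wasserstein posterior contraction under the Kullback–Leibler prior mass condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chae, De Blasi and Walker derived posterior contraction rates in $W_p$ on the real line from the Kullback–Leibler prior mass condition at rate $\epsilon_n$ and more than $2p$ moments. We show that in $\mathbb R^d$, with any number $q>p$ of moments, the exact worst-case rate for $W_p^p$ is
$$\epsilon_n+\epsilon_n^{2(1-p/q)}+(\epsilon_n^2/n)^{p/d}.$$
In two critical cases we need $n\epsilon_n^2$ to exceed a power of $\log n$. We also settle their conjecture on contraction under the Bobkov–Ledoux condition. For their Dirichlet process mixture, we improve the rate $n^{-2/5}$ for $p<2$ to $n^{-1/2}$ for every $p$, and we prove a Bernstein–von Mises theorem.

## 1. Setting and previous results

Let $X=(X_1,\dots,X_n)$ be i.i.d. from $P_0$ on $\mathbb R^d$, with density $f_0$ and expectation $E_0$. Let $\Pi$ be a prior on a dominated family of laws $P$ with densities $f_P$. As in [4], $\Pi$ may depend on $n$. Throughout,
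$$\epsilon=\epsilon_n\to0,\qquad s=n\epsilon_n^2\to\infty,$$
and $n$ is large. The prior mass condition of [10] is
$$\Pi\Big\{P:\ \int\log\frac{f_0}{f_P}\,dP_0\le\epsilon^2,\ \int\log^2\frac{f_0}{f_P}\,dP_0\le\epsilon^2\Big\}\ge e^{-s}.\tag{KL}$$
Write $\|P\|_q$ for the $L^q(P)$ norm of $x\mapsto|x|$, and $W_p$ for the Wasserstein distance of order $p\in[1,\infty)$. A property holds *a posteriori* if its posterior probability tends to 1 in $P_0$-probability.

The main theorem of Chae, De Blasi and Walker [4, Theorem 3.2] assumes $d=1$, $q>2p$, $\|P_0\|_q<\infty$, $\|P\|_q\le K$ a posteriori, and (KL) with $s\ge\log n$. It shows that, a posteriori,
$$W_p^p(P,P_0)\lesssim\epsilon\quad(p>1),\qquad W_1(P,P_0)\lesssim\epsilon\log(1/\epsilon).$$
The logarithm is removed there only under extra bounds on the masses of small intervals. The authors leave three questions open:

1. Can the condition $s\ge\log n$ be dropped?
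2. Does $W_p$ itself contract at rate $\epsilon$ under the condition $J_p<\infty$ of Bobkov and Ledoux [2]?
3. Under what conditions is the rate $n^{-1/2}$ attained?

Rousseau and Scricciolo [17, Theorem B.1] state an extension to $\mathbb R^d$ for $p=1$, with rate $\epsilon$ up to a logarithm. Their paper works through the max-sliced distance. Theorem 2 below shows that for the unsliced $W_1$ and $d\ge5$, that rate cannot follow for all $\epsilon_n$ from (KL) and moment bounds alone. Rates for particular priors are known for conjugate histograms on the cube [11] and for non-dominated models [3].

For goodness-of-fit testing in $W_p^p$ at fixed error levels, see [5] and Lee, Kim and Park [13]. The latter obtain sharp radii on the cube for $d\ne4p$, and radii up to logarithms under exponential tails. Here we need type II errors of order $e^{-4s}$, with only polynomial moments.

## 2. Results

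For $p<q\le\infty$ put
$$\gamma=\min\{\tfrac12,\,1-\tfrac pq\},\qquad \kappa_0=\tfrac14\mathbf 1\{q=2p\},\qquad\kappa=\kappa_0+\mathbf 1\{\gamma d=2p\},$$
$$r_n=\epsilon^{2\gamma}+(\epsilon^2/n)^{p/d},\qquad R_n=r_n+(\epsilon^2/n)^{\gamma/2}(\log n)^\kappa .$$
Since $(\epsilon^2/n)^{\gamma/2}=\epsilon^{2\gamma}s^{-\gamma/2}$, we have $R_n\le2r_n$ whenever $s\ge(\log n)^{2\kappa/\gamma}$. This is automatic unless $q=2p$ or $\gamma d=2p$.

**Theorem 1 (upper bound).** Assume (KL) and $\|P_0\|_q\le K$. There is $C=C(p,q,d,K)$ such that
$$E_0\,\Pi\big(\|P\|_q\le K,\ W_p^p(P,P_0)>CR_n\mid X\big)\le 6/s .$$
In particular, if $\|P\|_q\le K$ a posteriori, then $W_p^p(P,P_0)\le CR_n$ a posteriori.

**Theorem 2 (sharpness).** For all $p,q,d$ there are $c,K>0$ and a compactly supported $P_0$ with bounded Lebesgue density such that the following holds. For every sequence $\epsilon_n$ as above, there are priors on Lebesgue densities with $\|P\|_q\le K$ which satisfy (KL) and for which $W_p^p(P,P_0)\ge cr_n$ a posteriori.

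On the line, Theorem 1 gives the following rates for $W_p^p$.

| Case | [4, Theorem 3.2] | Theorem 1 |
|---|---|---|
| $p=1$, $q>2$ | $\epsilon\log(1/\epsilon)$ if $s\ge\log n$ | $\epsilon$ |
| $p>1$, $q>2p$ | $\epsilon$ if $s\ge\log n$ | $\epsilon$ |
| $q=2p$ | not covered | $\epsilon$ if $s\ge\log n$ |
| $p<q<2p$ | not covered | $\epsilon^{2(1-p/q)}$ |

This answers the first question. For $q>2p$, the rate $\epsilon$ persists in every dimension $d<4p$. For $d>4p$ it is guaranteed if and only if $\epsilon\gtrsim n^{-p/(d-2p)}$. The dimensional term $(\epsilon^2/n)^{p/d}$ is of smaller order than the term $n^{-p/d}$ in the rate of the empirical measure [8], although no entropy condition is assumed.

For the second question, let $P$ on $\mathbb R$ have distribution function $F$ and Lebesgue density $f$, and put
$$J_p(P)=\int_{\{0<F<1\}}[F(1-F)]^{p/2}f^{1-p}\,dx .$$
Here $f^0=1$, and $J_p(P)=\infty$ if $P$ has no density.

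**Theorem 3.** Let $d=1$, and assume (KL) and $J_p(P_0)<\infty$.

(a) If $J_p(P)\le K$ a posteriori, then $W_p(P,P_0)\le C\epsilon$ a posteriori.

(b) If $\|P\|_q\le K$ a posteriori for some $q\in(p,\infty]$, then $W_p(P,P_0)\le C(\epsilon+\epsilon^{2/p-2/q})$ a posteriori.

Neither rate can be improved, even when $P_0$ is uniform on $[0,1]$.

Thus the conjecture of [4, Section 7] is true if the $J_p$ condition is imposed on the posterior as well as on $P_0$. If the posterior satisfies only a $q$-th moment bound, the conjecture is true exactly when $1/p-1/q\ge1/2$.

Finally, consider the Dirichlet process mixture
$$P=G*N(0,\sigma^2I_d),\qquad G\sim\mathrm{DP}(\alpha H).\tag{DPM}$$
Here $\alpha>0$ and $H$ are fixed. The bandwidth $\sigma>0$ is independent of $G$ and has an arbitrary prior, possibly degenerate or depending on $n$. For $d=1$, let $\mathbb F_n$ be the empirical distribution function, and put
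$$w(t)=(1+|t|)^{p-1},\qquad\|h\|_w=\int|h|\,w\,dt .$$

**Theorem 4.** Consider (DPM) with $d=1$, $\|H\|_p<\infty$, and $\|P_0\|_q<\infty$ for some $q>2p$. Assume (KL), and that $\sigma\le\sigma_n$ a posteriori. Put $\tau_n=\sigma_n\sqrt{s+\log n}$.

(a) If $\tau_n=O(1)$, then $W_p^p(P,P_0)\le M_nn^{-1/2}$ a posteriori for every $M_n\to\infty$.

(b) If $\tau_n\to0$, the posterior law of $\sqrt n(F_P-\mathbb F_n)$ converges weakly in $L^1(w\,dt)$, in probability, to the law of $\mathbb B\circ F_0$, where $\mathbb B$ is a Brownian bridge.

In the example of [4, Theorem 5.1], $H$ is Gaussian, $P_0$ is sub-Gaussian and $\sigma=n^{-1/5}$. As recorded in the proof of that theorem, (KL) holds with $\epsilon\asymp n^{-2/5}\log^2n$ by [9]. Then $\tau_n\asymp n^{-1/10}\log^2n$, so both parts of Theorem 4 apply for every $p$. The rate obtained in [4] is $n^{-2/5}$ up to logarithms, and only for $p<2$.

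The posterior moment condition is verified in [4, Theorem 5.1] for $q<4$. It holds much more generally.

**Proposition 5.** Consider (DPM) in any dimension, with $H$ a nondegenerate Gaussian. Assume (KL) with $\epsilon=O(n^{-c})$ for some $c>0$. If $1\le q<\infty$ and $\|P_0\|_q<\infty$, then $\|P\|_q\le K$ a posteriori for some $K$.

We leave two points open: the exact logarithmic factor in the critical cases when $s<(\log n)^{2\kappa/\gamma}$, and whether an inverse gamma prior on $\sigma^2$ gives the rate $n^{-1/2}$.

Below, $c$ and $C$ denote positive constants that do not depend on $n$ and may change from line to line.

## 3. Two lemmas

The first lemma is the standard argument of [10], stated so as to allow latent variables. Let $\mathbf P$, with expectation $\mathbf E$, be the joint law of the parameter, any latent variables and the data in the Bayesian model.

**Lemma 6.** Under (KL), for every event $\mathcal E$ of the joint model and every test $\phi(X)\in[0,1]$,
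$$E_0\Pi(\mathcal E\mid X)\le E_0\phi+1/s+e^{3s}\,\mathbf E[(1-\phi)\mathbf 1_{\mathcal E}].$$

*Proof.* Let $\Pi'$ be $\Pi$ conditioned on the set in (KL), and let $g=\int\log(f_0/f_P)\,d\Pi'$. Then $\int g\,dP_0\le\epsilon^2$ and $\int g^2dP_0\le\epsilon^2$. By Jensen's inequality, the marginal density $m(X)=\int\prod_if_P(X_i)\,d\Pi$ satisfies
$$m(X)\ge e^{-s-\sum_ig(X_i)}\prod_if_0(X_i).$$
By Chebyshev's inequality, $\prod_if_0(X_i)\le e^{3s}m(X)$ outside an event of $P_0^n$-probability at most $1/s$. Integrate $(1-\phi)\Pi(\mathcal E\mid X)$ using this bound. ∎

The statistic $(N-\lambda)^2-N$ is familiar from identity testing [1, 19]. We need a bound on its Laplace transform under every alternative.

**Lemma 7.** There are absolute constants $A_0\ge4$ and $A_1$ such that, if $\lambda,\mu\ge0$, $N\sim\mathrm{Poisson}(\mu)$, $u\ge A_0(1+\lambda)$ and $Y=\{(N-\lambda)^2-N\}/u$, then
$$\log Ee^{-Y}\le-\frac{(\mu-\lambda)^2}{8(u+\mu)}+A_1\frac{\lambda^2}{u^2}.$$

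*Proof.* Put $\Delta=\mu-\lambda$ and $\chi=\Delta^2/(u+\mu)$. We have
$$uY=\{(N-\mu)^2-N\}+2\Delta(N-\mu)+\Delta^2 .$$
The first two terms are centred and uncorrelated, and Poisson moments give
$$EY=\Delta^2/u,\qquad\operatorname{Var}Y=(2\mu^2+4\mu\Delta^2)/u^2.\tag{1}$$
Completing the square gives
$$Y=\frac{(N-\lambda-\frac12)^2-\lambda-\frac14}{u}\ge\frac{(N-\lambda-\frac12)^2}{u}-\frac14.\tag{2}$$

*Case $\chi\ge4$.* Let $\theta=\Delta/(2(u+\mu))$, so that $|\theta|\le1/2$. Apply $z^2/u\ge\theta z-u\theta^2/4$ in (2), and use
$$\log Ee^{-\theta(N-\mu)}=\mu(e^{-\theta}-1+\theta)\le\mu\theta^2 .$$
This yields
$$\log Ee^{-Y}\le\tfrac12-\theta\Delta+(u+\mu)\theta^2=\tfrac12-\chi/4\le-\chi/8 .$$

*Case $\chi<4$.* Here $\Delta^2\le4(u+\lambda+|\Delta|)\le7u+\Delta^2/2$, so $a:=EY\le14$. By (2), $a-Y\le15$. For $x\le15$ we have $e^x\le1+x+C_0x^2$ with $C_0=e^{15}$. Using (1) and $\mu^2\le2\lambda^2+2\Delta^2$,
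$$\log Ee^{-Y}\le-a+C_0\operatorname{Var}Y\le-a+4C_0\frac{\lambda^2}{u^2}+4C_0\,a\,\frac{1+\mu}{u}.$$
Moreover $(1+\mu)/u\le1/A_0+\sqrt{14/A_0}$. For large $A_0$, the last term is therefore at most $a/2$. Since $a\ge\chi$, the lemma follows. ∎

## 4. Proof of Theorem 1

The case $q=\infty$ follows from the case $q=3p$, so let $q<\infty$. In this section, constants depend only on $p,q,d,K$, and $P$ ranges over laws with $\|P\|_q\le K$.

Let $B_0=(-1,1]^d$ and $B_m=2^mB_0\setminus2^{m-1}B_0$ for $m\ge1$. Let $\mathcal P_l$ be the partition of $B_0$ into $2^{ld}$ congruent half-open cubes. Fournier and Guillin [8, Lemmas 5 and 6] prove that
$$W_p^p(P,P_0)\le C\sum_{l\ge0}2^{-pl}D_l(P),\qquad D_l(P)=\sum_{m\ge0}2^{pm}\sum_{I\in\mathcal P_l}\big|(P-P_0)(2^mI\cap B_m)\big|.\tag{3}$$
With $\pi_m=(P+P_0)(B_m)$, the moment bounds give
$$\sum_m2^{qm}\pi_m\le C.\tag{4}$$

Extend the sample to an infinite i.i.d. sequence, and let $N\sim\mathrm{Poisson}(n/2)$ be independent of it. The counts of $X_1,\dots,X_N$ in disjoint sets are then independent Poisson variables. Put
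$$y_l=\min\{1,\sqrt{2^{ld}s}/n\},\qquad b_l=\epsilon^{2\gamma}+y_l^\gamma\log^{\kappa_0}(e/y_l).$$

**Step 1: one level.** We construct a statistic $T_l$ of $X_1,\dots,X_N$, not depending on $P$, such that
$$E_0T_l^2\le2s,\qquad\log E_Pe^{-T_l}\le Cs-cs\,D_l(P)/b_l.\tag{5}$$
If $y_l=1$, take $T_l=0$. This works because $D_l\le C$ by (4) and $b_l\ge1$.

Otherwise write $k=2^{ld}$, $y=y_l$ and $\eta=\max\{\epsilon^2,y\}$, so that $\eta^\gamma\le b_l$. Let $M\ge0$ be the largest integer with $2^{qM}\le1/\eta$. For $0\le m\le M$ put
$$a_m=\begin{cases}\frac14\,(1+\min\{m,M-m\})^{-2},&q\ne2p,\\ (M+1)^{-1},&q=2p.\end{cases}$$
In both cases $\sum_ma_m\le1$.

Index the cells $I_j=2^mI\cap B_m$ by $j=(m,I)$, with $m\le M$ and $I\in\mathcal P_l$. Let $N_j$ be the count in $I_j$, and put $\lambda_j=nP_0(I_j)/2$ and $\mu_j=nP(I_j)/2$. Define
$$u_j=A_0\Big(1+\lambda_j+\lambda_j\sqrt{\frac{k}{sa_m}}\Big),\qquad T_l=\sum_j\frac{(N_j-\lambda_j)^2-N_j}{u_j}.$$
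There are $k$ indices for each $m$, so $\sum_j\lambda_j^2/u_j^2\le\sum_msa_m\le s$. By (1), $E_0T_l^2\le2s$. By Lemma 7,
$$\log E_Pe^{-T_l}\le A_1s-\chi/8,\qquad\chi:=\sum_j\frac{(\mu_j-\lambda_j)^2}{u_j+\mu_j}.\tag{6}$$

It remains to compare $\chi$ with $D_l$. Use Cauchy–Schwarz for $m\le M$ and (4) for $m>M$:
$$D_l(P)\le\frac2n\sqrt{\Gamma\chi}+C\eta^{1-p/q},\qquad\Gamma:=\sum_{j=(m,I)}2^{2pm}(u_j+\mu_j).\tag{7}$$
The definition of $u_j$ gives
$$\frac{s\Gamma}{n^2}\le C\big(y^22^{2pM}+\epsilon^2\Sigma_0+y\Sigma_1\big),\qquad\Sigma_0=\sum_{m\le M}2^{2pm}\pi_m,\qquad\Sigma_1=\sum_{m\le M}\frac{2^{2pm}\pi_m}{\sqrt{a_m}}.$$
The first term satisfies $y^22^{2pM}\le\eta^{2-2p/q}\le b_l^2$. For the other two, use (4):

- If $q>2p$, then $a_m^{-1/2}\le2(1+m)$ gives $\Sigma_0\le\Sigma_1\le C$.
- If $q<2p$, then $a_m^{-1/2}\le2(1+M-m)$ gives $\Sigma_0\le\Sigma_1\le C2^{(2p-q)M}\le C\eta^{2\gamma-1}$.
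- If $q=2p$, then $\Sigma_0\le C$ and $\Sigma_1\le C\sqrt{M+1}\le C\sqrt{\log(e/y)}$.

In each case $s\Gamma/n^2\le Cb_l^2$. So (7) gives
$$D_l(P)\le Cb_l\big(1+\sqrt{\chi/s}\big)\le Cb_l(1+\chi/s).$$
Together with (6), this proves (5).

**Step 2: averaging over levels.** Let
$$R=\sum_l2^{-pl}b_l,\qquad\beta_l=2^{-pl}b_l/R,\qquad T=\sum_l\beta_lT_l .$$
The weights sum to one, and only finitely many $T_l$ are nonzero. By convexity, $E_0T^2\le2s$. By Hölder's inequality, (5) and (3),
$$\log E_Pe^{-T}\le\sum_l\beta_l\log E_Pe^{-T_l}\le Cs-cs\,W_p^p(P,P_0)/R.\tag{8}$$

Reject if $N>n$ or $T>s$. This decision depends only on $N$ and $X_1,\dots,X_n$, so averaging over $N$ defines a test $\phi(X)$. Chebyshev's inequality gives
$$E_0\phi\le2/n+2/s\le4/s .$$
If $W_p^p(P,P_0)>C'R$ with $C'$ large enough, then (8) gives
$$E_P(1-\phi)\le e^sE_Pe^{-T}\le e^{-4s}.$$
Lemma 6 now gives the bound $5/s+e^{-s}\le6/s$, with $R$ in place of $R_n$.

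**Step 3: $R\le CR_n$.** Let $\rho=\sqrt s/n=(\epsilon^2/n)^{1/2}$, and let $L$ be the first level with $y_L=1$. Then $2^{-Ld/2}\asymp\rho$ and $L\le C\log n$. Also $y_{L-i}\asymp2^{-id/2}$ for $0\le i\le L$. Hence
$$R\le C\epsilon^{2\gamma}+C\,2^{-pL}\sum_{i=0}^L2^{(p-\gamma d/2)i}(1+i)^{\kappa_0}.$$
If $\gamma d>2p$, the last term is at most $C2^{-pL}\le C\rho^{2p/d}$. If $\gamma d\le2p$, it is at most $C2^{-\gamma dL/2}(1+L)^\kappa\le C\rho^\gamma(\log n)^\kappa$. ∎

For a single unweighted partition, the radius $\epsilon+(ks)^{1/4}n^{-1/2}$ behind Step 1 is the high-confidence testing radius of [6]. The weights $a_m$ and $\beta_l$ let us combine shells and levels without a union bound.

## 5. Proof of Theorem 2

Let $P_0$ be uniform on $S=([0,1]\cup[2,3])\times[0,1]^{d-1}$. For any prior $\Lambda$, the prior
$$\Pi=e^{-s}\delta_{P_0}+(1-e^{-s})\Lambda$$
satisfies (KL). Suppose that, with $P_0$-probability tending to one,
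$$\mathcal L:=\int\prod_i\frac{f_P}{f_0}(X_i)\,d\Lambda(P)\ge e^{-s/2}.\tag{9}$$
Then the posterior weight of the component $\Lambda$ tends to one.

We give three choices of $\Lambda$ that satisfy (9), with $\|P\|_q$ uniformly bounded. Since $\epsilon^{2\gamma}=\max\{\epsilon,\epsilon^{2(1-p/q)}\}$, the theorem follows by using, for each $n$, the choice with the largest lower bound.

**(i) The term $\epsilon$.** Let $\Lambda$ be the point mass at the density equal to $(1+\epsilon/2)f_0$ on one cube of $S$ and $(1-\epsilon/2)f_0$ on the other. Mass $\epsilon/4$ must cross the gap, so $W_p^p\ge\epsilon/4$. The variable $\log\mathcal L$ has mean $\frac n2\log(1-\epsilon^2/4)\ge-s/4$ and variance at most $Cs$. Chebyshev's inequality gives (9).

**(ii) The term $\epsilon^{2(1-p/q)}$.** Let $\eta=\epsilon^2/4$, and let $U$ be uniform on $[3+\eta^{-1/q},4+\eta^{-1/q}]\times[0,1]^{d-1}$. Let $\Lambda$ be the point mass at $P=(1-\eta)P_0+\eta U$. Then $\|P\|_q\le C$ and $W_p^p\ge\eta^{1-p/q}$. Also $\mathcal L=(1-\eta)^n\ge e^{-s/2}$ almost surely.

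**(iii) The term $(\epsilon^2/n)^{p/d}$.** We use a random sign perturbation, as in [16]. Let $J=\lceil(2n^2/s)^{1/d}\rceil$. Divide $S$ into $k=2J^d\ge4n^2/s$ cells of side $1/J$, and cut each cell into two congruent boxes. Let $\psi_j$ equal $+1$ and $-1$ on the two boxes of cell $j$, and $0$ elsewhere. Let $\Lambda$ be the law of the density
$$f_\omega=f_0\Big(1+\tfrac12\sum_j\omega_j\psi_j\Big),$$
where the $\omega_j$ are independent uniform signs.

Let $\delta(x)$ be the distance from $x$ to the union of the boundaries of the boxes. The function $\delta\sum_j\omega_j\psi_j$ is 1-Lipschitz on $\mathbb R^d$. Therefore
$$W_p(P_\omega,P_0)\ge W_1(P_\omega,P_0)\ge\tfrac12\int\delta\,dP_0\ge c/J\ge c(\epsilon^2/n)^{1/d}.$$

The ratio $\mathcal L$ factorises over the cells. A cell with at most one observation contributes exactly 1. A cell with $r\ge2$ observations contributes at least $2^{-r}\ge4^{-\binom r2}$. So $\mathcal L\ge4^{-Y}$, where $Y$ counts the pairs of observations that share a cell.

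The cells are equiprobable, so the indicators of these pairs are pairwise independent. Thus $\operatorname{Var}Y\le EY\le s/8$, and $Y\le s/4$ with probability at least $1-8/s$. This gives (9). ∎

## 6. Proof of Theorem 3

Choose $a<b$ with $F_0(a)=\epsilon^2$ and $F_0(b)=1-\epsilon^2$. Put $v=\sqrt{F_0(1-F_0)}$, so that $v\ge\epsilon/2$ on $[a,b]$. Let $\|\cdot\|_*$ be the norm of $L^p(\nu)$, where
$$\nu=f_0^{1-p}\mathbf 1_{(a,b)}\,dx+\epsilon^{-p}(\delta_a+\delta_b).$$
Then $\|v\|_*^p\le J_p(P_0)+2$. In particular, $\nu$ is finite.

**Step 1: $\|F-F_0\|_*\le C\epsilon$ a posteriori.** Integrating Bernstein's inequality gives, for every $P$, $x$ and $r\ge1$,
$$\big(E_P|\mathbb F_n(x)-F(x)|^r\big)^{1/r}\le C\Big(\sqrt{rF(x)(1-F(x))/n}+r/n\Big).$$
Take $r=4s\ge p$, and use $F(1-F)\le v^2+|F-F_0|$. On $[a,b]$, the right side is at most
$$C\big(\epsilon v+\epsilon\sqrt{|F-F_0|}+\epsilon^2\big)\le C'\epsilon v+\frac{|F-F_0|}{2e}.$$
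Minkowski's integral inequality then gives
$$\big(E_P\|\mathbb F_n-F\|_*^r\big)^{1/r}\le C\epsilon+\frac{\|F-F_0\|_*}{2e}.$$
By Markov's inequality, with $P$-probability at least $1-e^{-4s}$,
$$\|\mathbb F_n-F\|_*\le C_1\epsilon+\tfrac12\|F-F_0\|_* .$$
So the test $\mathbf 1\{\|\mathbb F_n-F_0\|_*>C_1\epsilon\}$ has both errors at most $e^{-4s}$ against the alternative $\|F-F_0\|_*>4C_1\epsilon$. By Lemma 6, a posteriori,
$$\int_a^b|F-F_0|^pf_0^{1-p}\,dx\le C\epsilon^p,\qquad\eta:=F(a)+1-F(b)\le C\epsilon^2.\tag{10}$$
The second bound comes from the atoms of $\nu$.

**Step 2: the central part.** Let $\bar P$ and $\bar P_0$ be the images of $P$ and $P_0$ under projection onto $[a,b]$. We claim that
$$W_p(\bar P,\bar P_0)\le p\Big(\int_a^b|F-F_0|^pf_0^{1-p}\,dx\Big)^{1/p}.\tag{11}$$
This is a version of the negative Sobolev bound in [12]; we give a direct proof. For $p=1$ it is an identity. For $p>1$, finiteness of $J_p(P_0)$ makes $F_0$ strictly increasing on $\{0<F_0<1\}$.

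Let $Q$ and $Q_0$ be the quantile functions of $\bar P$ and $\bar P_0$, and let $h=Q-Q_0$. Then $W_p(\bar P,\bar P_0)=\|h\|_{L^p(0,1)}<\infty$. Write $|h(u)|^p$ as the integral of $p|Q(u)-x|^{p-1}$ over $x$ between $Q_0(u)$ and $Q(u)$.

For fixed $x\in(a,b)$, the values of $u$ that contribute lie between $F(x)$ and $F_0(x)$. For these $u$, monotonicity places $Q(u)$ between $x$ and $Q(F_0(x))$. Hence $|Q(u)-x|\le|h(F_0(x))|$. By Fubini's theorem and Hölder's inequality,
$$\|h\|_{L^p}^p\le p\int_a^b|h\circ F_0|^{p-1}|F-F_0|\,dx\le p\,\|h\|_{L^p}^{p-1}\Big(\int_a^b|F-F_0|^pf_0^{1-p}\,dx\Big)^{1/p}.$$
This proves (11).

**Step 3: the tails.** Suppose that $J_p(P)<\infty$ and $\eta\le1/2$. For $t>0$ let $I_t=\int\min\{(x-b)_+,t\}^p\,dP$. Hölder's inequality gives
$$I_t=p\int_b^{b+t}(x-b)^{p-1}(1-F)\,dx\le p\,I_t^{1-1/p}\Big(\int_{\{x>b,\,F<1\}}(1-F)^pf^{1-p}\,dx\Big)^{1/p}.$$
For $x>b$ we have $(1-F)^2\le2\eta F(1-F)$. Let $t\to\infty$, and treat the left tail in the same way. We obtain
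$$W_p(P,\bar P)\le C\sqrt\eta\,J_p(P)^{1/p}.\tag{12}$$
In particular, $W_p(P_0,\bar P_0)\le C\epsilon$. Part (a) follows from (10)–(12) and the triangle inequality.

For (b), fix a median $m_0$ of $P_0$, which lies in $[a,b]$. Replace (12) for $P$ by
$$W_p^p(P,\bar P)\le\int_{[a,b]^c}|x-m_0|^p\,dP\le(K+|m_0|)^p\,\eta^{1-p/q}.$$

**Sharpness.** Let $P_0$ be uniform on $[0,1]$. Apply construction (i) of Section 5 to the two halves of the interval. It shifts the mean by $\epsilon/8$, and it keeps $J_p$ and all moments bounded. Construction (ii) gives $W_p\ge c\,\epsilon^{2/p-2/q}$. ∎

## 7. Dirichlet process mixtures

Write $X_i=Z_i+\sigma\xi_i$. Under $\mathbf P$, the $Z_i$ are i.i.d. from $G$ given $(G,\sigma)$, and the $\xi_i$ are i.i.d. standard Gaussian, independent of $(G,\sigma,Z)$. Let $\mathbb Q$ be the law under which $X\sim P_0^n$ and all other variables are drawn from their posterior. A property holds a posteriori exactly when its $\mathbb Q$-probability tends to one.

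By conjugacy [7], $G\sim\mathrm{DP}(\alpha H+\sum_i\delta_{Z_i})$ given $(\sigma,Z,X)$. So under $\mathbb Q$ we may write
$$G=VG'+(1-V)\sum_iU_i\delta_{Z_i}.\tag{13}$$
Here $V\sim\mathrm{Beta}(\alpha,n)$, $G'\sim\mathrm{DP}(\alpha H)$ and $U\sim\mathrm{Dirichlet}(1,\dots,1)$ are independent of each other and of $(\sigma,Z,X)$. For real numbers $c_i$ with average $\bar c$,
$$E\sum_iU_ic_i=\bar c,\qquad\operatorname{Var}\sum_iU_ic_i=\frac{\sum_i(c_i-\bar c)^2}{n(n+1)}.\tag{14}$$

### Proof of Theorem 4

We couple the posterior with the Bayesian bootstrap [18], namely $F^*(t)=\sum_iU_i\mathbf 1\{X_i\le t\}$. Assuming $\tau_n=O(1)$, we prove that
$$\|F_P-F^*\|_w=O_{\mathbb Q}\big(\sqrt{\tau_n/n}+1/n\big).\tag{15}$$

Let $\Phi$ be the standard normal distribution function, and put
$$h_i(t)=\Phi\big((t-Z_i)/\sigma\big)-\mathbf 1\{X_i\le t\},\qquad\bar h=\frac1n\sum_ih_i,\qquad\Theta^2=\frac1n\sum_i(1+|Z_i|)^{2p}.$$
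Let $F'$ be the distribution function of $G'*N(0,\sigma^2)$. By (13),
$$F_P-F^*=V(F'-F^*)+(1-V)\sum_iU_ih_i.\tag{16}$$

We use two elementary bounds. By Cauchy–Schwarz,
$$\|h\|_w^2\le2\int(1+|t|)^{2p}h^2\,dt.\tag{17}$$
Next let $\sigma\le\sigma_n$, and note that $\sigma_n\le\tau_n\le C$. With $\zeta$ an independent standard normal variable, the inequality $h_i^2\le|h_i|$ gives
$$\int(1+|t|)^{2p}h_i^2\,dt\le E_\zeta\Big|\int_{Z_i+\sigma\xi_i}^{Z_i+\sigma\zeta}(1+|t|)^{2p}dt\Big|\le C\sigma(1+|\xi_i|)(1+|Z_i|+\sigma|\xi_i|)^{2p}.\tag{18}$$

**Step 1: concentration under $\mathbf P$.** Condition on $(\sigma,Z)$ with $\sigma\le\sigma_n$, and regard $\Psi=\|\bar h\|_w$ as a function of $\xi\in\mathbb R^n$. For each $t$, the variables $h_i(t)$ are independent and centred. So (17) and (18) give
$$E\Psi^2\le C\sigma\Theta^2/n .$$

Let $\mathcal C=[-t_n,t_n]^n$, where $t_n^2=8s+2\log(2n)$. Then $\xi\notin\mathcal C$ with probability at most $e^{-4s}$. On $\mathcal C$ we have $\sigma(1+|\xi_i|)\le C\tau_n\le C$. Hence, for $\xi,\xi'\in\mathcal C$,
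$$|\Psi(\xi)-\Psi(\xi')|\le\frac1n\sum_i\Big|\int_{Z_i+\sigma\xi_i}^{Z_i+\sigma\xi_i'}w\,dt\Big|\le\frac{C\sigma\Theta}{\sqrt n}\,|\xi-\xi'| .$$

The set $\{\xi\in\mathcal C:\Psi^2\le4E\Psi^2\}$ has Gaussian measure at least $1/2$. By Gaussian isoperimetry, $\xi$ lies within distance $\sqrt{8s}$ of this set except with probability $e^{-4s}$. Thus, except with conditional probability $2e^{-4s}$,
$$\xi\in\mathcal C\quad\text{and}\quad\|\bar h\|_w\le C\Theta\,\frac{\sqrt\sigma+\sigma\sqrt s}{\sqrt n}\le C\Theta\sqrt{\tau_n/n}.\tag{19}$$

**Step 2: transfer to $\mathbb Q$.** Apply Lemma 6, with $\phi=0$, to the event that $\sigma\le\sigma_n$ and (19) fails. It follows that $\sigma\le\sigma_n$ and (19) both hold with $\mathbb Q$-probability tending to one. On that event $|Z_i-X_i|\le C$ for all $i$, so
$$\Theta^2\le\frac Cn\sum_i(1+|X_i|)^{2p}=O_{\mathbb Q}(1).$$
On the same event, (14), (17) and (18) give
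$$E_U\Big\|\sum_iU_ih_i-\bar h\Big\|_w^2\le\frac2{n^2}\sum_i\int(1+|t|)^{2p}h_i^2\,dt\le C\Theta^2\tau_n/n .$$
Finally, $V=O_{\mathbb Q}(1/n)$, and
$$\|F'-F^*\|_w\le C\Big(1+\sigma^p+\|G'\|_p^p+\sum_iU_i|X_i|^p\Big)=O_{\mathbb Q}(1).$$
Inserting these bounds into (16) proves (15).

**Step 3: part (a).** We may take $q$ finite. The function $v=\sqrt{F_0(1-F_0)}$ satisfies $v(t)\le C(1+|t|)^{-q/2}$, so $\|v\|_w<\infty$. By (14) and the binomial variance,
$$E_{\mathbb Q}|F^*(t)-\mathbb F_n(t)|\le v(t)/\sqrt n,\qquad E_0|\mathbb F_n(t)-F_0(t)|\le v(t)/\sqrt n.\tag{20}$$
With (15), this gives $\|F_P-F_0\|_w=O_{\mathbb Q}(n^{-1/2})$.

For all real $x,y$ we have $|x-y|^p\le C|\int_x^yw\,dt|$. Applying this to the quantile coupling and using Fubini's theorem gives $W_p^p(P,P_0)\le C\|F_P-F_0\|_w$. This proves (a).

**Step 4: part (b).** By (15), it suffices to prove the limit with $F^*$ in place of $F_P$. This is essentially Lo's theorem [14].

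Given $X$, the process $F^*$ has the law of $S_{n\mathbb F_n}/S_n$, where the $S_k$ are partial sums of i.i.d. standard exponential variables. By Donsker's theorem, these can be coupled with a Brownian bridge, independently of $X$, so that
$$\max_{k\le n}\big|\sqrt n(S_k/S_n-k/n)-\mathbb B(k/n)\big|\to0\quad\text{in probability.}$$
By the Glivenko–Cantelli theorem and continuity of $\mathbb B$, the difference $\sqrt n(F^*-\mathbb F_n)-\mathbb B\circ F_0$ tends to zero uniformly, in probability.

By (20), the expected $L^1(w\,dt)$ norm of this difference over $\{|t|>T\}$ is at most $2\int_{|t|>T}vw\,dt$. This tends to zero as $T\to\infty$, uniformly in $n$. So the difference tends to zero in $L^1(w\,dt)$ in probability. Since $\mathbb B$ is independent of $X$, this proves (b). ∎

### Proof of Proposition 5

*The bandwidth is bounded.* Choose a ball $B$ with $P_0(B)\ge3/4$. There is $K_0$ such that $\sigma>K_0$ forces $P(B)\le1/4$. Reject when fewer than half of the observations lie in $B$. By Hoeffding's inequality, both errors of this test are at most $e^{-n/8}$. Lemma 6 shows that $\sigma\le K_0$ a posteriori.

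*The latent variables stay near the data.* Integrate out $G$. Given $\sigma$, $X$ and $(Z_j)_{j\ne i}$, the law of $Z_i$ is proportional to
$$e^{-|X_i-z|^2/(2\sigma^2)}\Big(\alpha H+\sum_{j\ne i}\delta_{Z_j}\Big)(dz);$$
see [15]. For $\sigma\le K_0$, the $H$-mass of $\{z:|z-X_i|\le\sigma\}$ shows that the normalising constant is at least $c\sigma^de^{-C|X_i|^2}$. So the conditional probability that $|\xi_i|>t$ is at most $Cn\sigma^{-d}e^{C|X_i|^2-t^2/2}$. By a union bound, with $\mathbb Q$-probability tending to one,
$$|\xi_i|\le\sqrt{6\log n}+C\sqrt{\log_+(1/\sigma)}+C|X_i|\quad\text{for all }i.$$
With $\zeta_i=\min\{|\xi_i|,\sqrt{6\log n}\}$, this implies $|Z_i|\le C(1+|X_i|+\zeta_i)$.

*The moments are bounded.* Under $\mathbf P$, Hoeffding's inequality gives
$$\mathbf P\Big(\frac1n\sum_i\zeta_i^q>\mathbf E|\xi_1|^q+1\Big)\le\exp\{-2n/(6\log n)^q\}\le e^{-4s}.$$
By Lemma 6 and the law of large numbers, $n^{-1}\sum_i|Z_i|^q\le C$ with $\mathbb Q$-probability tending to one. Also $\max_i|Z_i|^q=o_{\mathbb Q}(n)$, because $\|P_0\|_q<\infty$.

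By (14), the conditional variance of $\sum_iU_i|Z_i|^q$ therefore tends to zero in probability. Moreover $V\|G'\|_q^q\to0$ in probability. So (13) gives $\|G\|_q\le C$ a posteriori. Finally, $\|P\|_q\le\|G\|_q+C\sigma$. ∎
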